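# The exact price of node corruptions in Erdős–Rényi graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

An adversary sees a graph drawn from $G(n,d/n)$ and rewires an $\eta$ fraction of its vertices. We determine the minimax error for estimating $d$, up to absolute constants, for every density, every $\eta<1/2$ and every confidence level above a fixed constant.

For $\eta$ bounded away from $1/2$ and $1\le d\le n/2$, the corruptions cost $\Theta(\eta\sqrt d)$, and this is attained in polynomial time. This answers a question of Chen, Ding, Hua and Tiegel. The same algorithm attains the optimal cost of node differential privacy, also without logarithmic loss.

As $\eta\to1/2$, statistical and computational limits separate. Nontrivial estimation is possible up to $n/2-\Theta(\log n)$ corruptions. Under the planted clique conjecture, it is possible in polynomial time only up to $n/2-\Theta(\sqrt n)$ corruptions.

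The main tool is a semidefinite zero-sum game whose value is a matrix analogue of Huber's clipped sum.

## 1. Introduction

We identify graphs on $[n]$, $n\ge2$, with their adjacency matrices. A matrix $A$ is a **$k$-corruption** of $A^\circ$ if they agree on $T\times T$ for some set $T$ of $n-k$ vertices. We observe a $k$-corruption $A$ of $A^\circ\sim G(n,p)$, chosen by an adversary who knows $p$ and $A^\circ$, and we want to estimate $p$. Write
$$\eta=k/n,\qquad m=n-2k,\qquad d=np,\qquad v(p)=p(1-p),\qquad s(p)=1+\sqrt{nv(p)}.$$

An algorithm is **$\varepsilon$-node-private** if rewiring one vertex of any input changes the probability of every output event by a factor of at most $e^\varepsilon$. The value $\varepsilon=\infty$ imposes no constraint.

### Previous results

The bounds in this paragraph concern the error in $d$, with failure probability $1/\mathrm{poly}(n)$. Acharya, Jain, Kamath, Suresh and Zhang [1] introduced the problem. For $p\le1/2$ they proved a lower bound of order $\sqrt{d/n}+\eta\sqrt d+\eta$. They matched it up to logarithmic factors in polynomial time for $\eta<1/60$. They also gave an exponential-time estimator with error $O((\sqrt d+\sqrt{\log n})/(1-2\eta))$. The best known polynomial-time bound, due to Chen, Ding, Hua and Tiegel [6], is
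$$O\left(\sqrt{\frac{d\log n}{n}}+\frac{\eta\sqrt{d\log(1/\eta)}}{(1-2\eta)^4}+\frac{\eta\log(1/\eta)}{(1-2\eta)^2}\right)\qquad\text{for }d\ge\Omega(1).$$
They asked whether the $\log(1/\eta)$ factors are necessary, at least in polynomial time. As they point out, there is evidence that the analogous factor is necessary for efficient Gaussian mean estimation. To our knowledge, no estimator of any running time was known to avoid these factors. Confidence intervals under node contamination are studied in [7].

For node privacy, Borgs, Chayes, Smith and Zadik [2] estimated $p$ with error $O(1/n+\sqrt{\log n}/(\varepsilon n^{3/2}))$ in exponential time. Chen, Ding, Hua and Steurer [5] gave a polynomial-time private and robust estimator for small $\eta$ and large enough $d$. Its error in $d$ is
$$O\Big(\sqrt d\,\Big[\sqrt{\log n/n}+\log^2n/(\varepsilon n)+\eta\log n\Big]\Big),$$
which is a logarithmic factor above the known lower bounds.

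### New results

**Theorem 1 (optimal robustness and privacy).** Fix $\gamma\in(0,1/2)$. There is a constant $C_\gamma$ and, for each $\varepsilon\in(0,\infty]$, a randomized polynomial-time $\varepsilon$-node-private estimator $\hat p$ with the following guarantee. Let $p\in[0,1]$, $k\le(1/2-\gamma)n$, $1\le z\le n$ and $\varepsilon n\ge C_\gamma(z+\log n)$. Then with probability at least $1-e^{-z}$,
$$|\hat p-p|\le C_\gamma\left(\frac{\sqrt{v(p)z}}{n}+\frac z{n^2}+\Big(k+\frac z\varepsilon\Big)\frac{s(p)}{n^2}\right).$$
The estimator does not need to know $k$ or $z$.

For $d\ge1$, $\varepsilon=\infty$ and $z\asymp\log n$, the error in $d$ is $O(\sqrt{d\log n/n}+\eta\sqrt d)$. So both logarithmic factors in [6] can be removed.

The next theorem covers all $k<n/2$, with absolute constants $C,c>0$. Define
$$R(h)=\sqrt{v(p)}\left(\frac{\sqrt z}{m}+\eta\sqrt h\right)+\frac z{m^2}+\eta h,\qquad h_{\rm stat}=\frac{\log(en/m)}{m},\qquad h_{\rm comp}=\frac n{m^2}.$$

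**Theorem 2 (the minimax rate).** Let $0\le k<n/2$ and $z\ge3$ be given.

(a) Some estimator has error at most $CR(h_{\rm stat})$ with probability at least $1-e^{-z}$, for every $p$ and every adversary.

(b) A polynomial-time estimator has the same guarantee with $CR(h_{\rm comp})$.

(c) For every $p$ there is a $p'$ with $|p-p'|\ge c\min\{1,R(h_{\rm stat})\}$ such that the following holds. Every estimator, under one of $p,p'$ and some adversary, has error at least $|p-p'|/2$ with probability greater than $e^{-z}$.

(d) For $\varepsilon$-node-private estimators, the conclusion of (c) also holds for some $p'$ with $|p-p'|\ge c\min\{z/\varepsilon,n\}\,s(p)/n^2$.

In particular, every term in Theorem 1 is necessary. Part (d), and part (c) for $\eta$ bounded away from $1/2$, are essentially known [5, 1]. We include short proofs of them.

The rates in (a) and (b) differ when $m=o(n)$. The last theorem explains why. The *planted clique problem* $\mathrm{PC}(N,\kappa)$ is to distinguish $G(N,1/2)$ from the same graph with a clique added on a uniformly random $\kappa$-set. The planted clique conjecture says that for $\kappa=o(\sqrt N)$, no polynomial-time test has both error probabilities below $1/4$.

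**Theorem 3 (a computational barrier).** Suppose a polynomial-time estimator has error at most $\alpha$ with probability at least $0.9$, for every $p$ and every adversary making $k$ corruptions.

(a) If $\alpha<1/4$, then $\mathrm{PC}(n-k,m)$ has a polynomial-time test with both error probabilities at most $0.1$.

(b) Let $\kappa\le m=o(n)$ and $\kappa=o(\sqrt n)$. If $\alpha\le\kappa/(1000\,m\sqrt{\log n})$, then $\mathrm{PC}(\lfloor n/10\rfloor,\kappa)$ has a polynomial-time test with both error probabilities at most $0.1+o(1)$.

Under the conjecture, the worst-case rate $\sqrt n/m$ of Theorem 2(b) is therefore optimal, up to essentially a factor $\sqrt{\log n}$, for $\sqrt n\le m=o(n)$. Acharya et al. [1] had asked about connections between their model and planted clique.

For $m\asymp n^a$ and $\eta=\Omega(1)$, the optimal errors in $p$ are as follows, in the worst case over $p$ and up to factors $n^{o(1)}$. The last column assumes the conjecture.

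| | all estimators | polynomial time |
|---|---|---|
| $0<a\le1/2$ | $n^{-a/2}$ | $1$ |
| $1/2\le a\le1$ | $n^{-a/2}$ | $n^{1/2-a}$ |

### The idea

Earlier estimators clean the graph and then count edges. Deleting the $\eta n$ vertices of largest degree leaves a graph that still looks clean, yet it shifts the resulting estimate of $d$ by about $\eta\sqrt{d\log(1/\eta)}$. For independent samples, Huber [11] avoids such a loss by clipping each observation. Clipping degrees does not work here, because one corrupted vertex can change every degree.

We use a game instead. Two players each delete vertices, paying $\lambda$ per vertex. One wants the sum of the surviving matrix entries to be large, and the other wants it to be small. For a diagonal matrix $W$, the value of the game is the sum of the entries $W_{ii}$ clipped to $[-\lambda,\lambda]$. For every matrix, corrupting a vertex changes the value by at most $2\lambda$, because the player who is hurt can delete that vertex.

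This property survives a semidefinite relaxation. With a strictly convex penalty, the value also responds to $p$ as strongly as the edge count does, up to a constant factor.

Node-Lipschitz surrogates for graph statistics are standard in privacy [12, 2], and [13] builds such surrogates by optimizing over deletions. Our use of Grothendieck's inequality for sparse graphs follows Guédon and Vershynin [10].

### Conventions

The letters $C,C',c$ denote positive absolute constants that may change between lines. Let $J$ be the all-ones matrix and $J_0=J-I$. We write $\odot$ for the entrywise product and $\langle W,X\rangle=\sum_{i,j}W_{ij}X_{ij}$. As usual, we ignore finite-precision issues in sampling from explicit distributions. Since $v$ is 1-Lipschitz,
$$|s(p)-s(q)|\le\sqrt{n|p-q|}.\tag{1}$$

We will also use the following **relabelling principle**. Relabel a $G(n,p)$ graph by an arbitrary permutation, which may depend on the graph, and then by an independent uniform permutation. The result has law $G(n,p)$, because the composite permutation is uniform and independent of the graph.

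## 2. The deletion game

Let $\mathcal K$ be the set of symmetric $n\times n$ matrices $X$ that, with $x=\operatorname{diag}X$, satisfy
$$\begin{pmatrix}1&x^\top\\x&X\end{pmatrix}\succeq0,\qquad \max\{0,x_i+x_j-1\}\le X_{ij}\le\min\{x_i,x_j\}\quad(i\ne j).$$
This set is compact and convex, and its members have entries in $[0,1]$. It contains $P_T=\mathbf 1_T\mathbf 1_T^\top$ for every $T\subseteq[n]$.

The set $\mathcal K$ is closed under $\odot$. The Schur product theorem preserves the semidefinite constraint. The linear constraints say that $(x_i,x_j,X_{ij})$ are the moments of a pair of random bits, and this is preserved by multiplying independent pairs.

Since $X\succeq xx^\top$, we have
$$\langle J_0,X\rangle\ge t^2-t,\qquad\text{where }t=\operatorname{tr}X.\tag{2}$$

For a symmetric matrix $W$ and $\lambda>0$, define
$$\operatorname{pen}(X)=\sum_i(1-X_{ii})^2,\qquad \Phi_W(U,V)=\langle W,U\odot V\rangle-\lambda\operatorname{pen}(U)+\lambda\operatorname{pen}(V),$$
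$$F_\lambda(W)=\max_{U\in\mathcal K}\min_{V\in\mathcal K}\Phi_W(U,V),\qquad \|W\|_{\mathcal K}=\max_{X\in\mathcal K}|\langle W,X\rangle|.$$
The payoff is concave in $U$ and convex in $V$. By the minimax theorem, a saddle point exists and the maximum and minimum can be exchanged.

The value can be computed to inverse-polynomial accuracy in deterministic polynomial time. Indeed, $\mathcal K$ has an efficient weak separation oracle. It contains a ball of radius $1/\mathrm{poly}(n)$ around the second-moment matrix of independent Bernoulli$(1-\frac1{2n})$ bits. The inner problem is a convex minimization, and its value is a concave Lipschitz function of $U$. So the ellipsoid method [9, Section 4.3] applies at both levels.

**Lemma 4.** The following hold for all symmetric $W,W'$.

(i) $F_\lambda(-W)=-F_\lambda(W)$.

(ii) If $D$ is symmetric and entrywise nonnegative, then $0\le F_\lambda(W+D)-F_\lambda(W)\le\sum_{i,j}D_{ij}$.

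(iii) If $W'$ is a $k$-corruption of $W$, then $|F_\lambda(W)-F_\lambda(W')|\le2\lambda k$.

(iv) There is a vector $w\ge0$, depending only on $W$ and $\lambda$, with $\|w\|_2^2\le8\|W\|_{\mathcal K}/\lambda$, such that for every $D$ as in (ii), with row sums $r=D\mathbf 1$,
$$F_\lambda(W+D)-F_\lambda(W)\ge\langle\mathbf 1-2w,r\rangle-\|r\|_2^2/\lambda.$$

*Proof.* Part (i) follows from $\Phi_{-W}(U,V)=-\Phi_W(V,U)$ and the minimax theorem. Part (ii) holds because the entries of $U\odot V$ lie in $[0,1]$.

For the remaining parts, fix a saddle point $(U^*,V^*)$ of $\Phi_W$.

(iii) Let $W$ and $W'$ agree on $T\times T$, where $|T|=n-k$. Every $X\in\mathcal K$ satisfies $\operatorname{pen}(X\odot P_T)\le\operatorname{pen}(X)+k$. Hence, for every $V\in\mathcal K$,
$$\Phi_{W'}(U^*\odot P_T,V)\ge\Phi_W(U^*,V\odot P_T)-2\lambda k\ge F_\lambda(W)-2\lambda k.$$
So $F_\lambda(W')\ge F_\lambda(W)-2\lambda k$. Exchanging $W$ and $W'$ gives the other inequality.

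(iv) Put $a=\mathbf 1-\operatorname{diag}U^*$, $b^*=\mathbf 1-\operatorname{diag}V^*$ and $w=a+b^*$. The inequalities $\Phi_W(J,V^*)\le\Phi_W(U^*,V^*)\le\Phi_W(U^*,J)$ show that $\lambda\|a\|_2^2$ and $\lambda\|b^*\|_2^2$ are both at most $2\|W\|_{\mathcal K}$. This gives the bound on $w$.

Take any $V\in\mathcal K$ and put $b=\mathbf 1-\operatorname{diag}V$. The function $\Phi_W(U^*,\cdot)$ is an affine function plus $\lambda\|b\|_2^2$, and $V^*$ minimizes it over $\mathcal K$. First-order optimality gives
$$\Phi_W(U^*,V)\ge F_\lambda(W)+\lambda\|b-b^*\|_2^2.$$
Also $U^*_{ij}V_{ij}\ge U^*_{ij}+V_{ij}-1\ge1-a_i-a_j-b_i-b_j$. Therefore
$$\langle D,U^*\odot V\rangle\ge\langle\mathbf 1-2w,r\rangle-2\langle b-b^*,r\rangle.$$
Add the last two displays, use $\lambda\|u\|_2^2-2\langle u,r\rangle\ge-\|r\|_2^2/\lambda$ with $u=b-b^*$, and minimize over $V$. ∎

## 3. The game on random graphs

**Lemma 5.** Let $A^\circ\sim G(n,p)$, $Z=A^\circ-pJ_0$ and $y\ge0$. With probability at least $1-e^{-y}$, every $X\in\mathcal K$ satisfies
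$$|\langle Z,X\rangle|\le C\left(\operatorname{tr}X\cdot\sqrt{v(p)(n+y)}+n+y\right).$$
Consequently, $\mathbb E\|Z\|_{\mathcal K}\le Cn\,s(p)$.

*Proof.* For $t\in[n]$, let $K_t=\{a\in[-1,1]^n:\|a\|_2^2\le t\}$ and $M_t=\max_{a,b\in K_t}a^\top Zb$. Since $K_t$ is a symmetric convex body, a volume argument gives a set $N_t\subseteq K_t$ with $|N_t|\le9^n$ and $K_t\subseteq N_t+\frac14K_t$. It follows that $M_t\le2\max_{a,b\in N_t}a^\top Zb$.

For fixed $a,b\in K_t$, the sum $a^\top Zb=\sum_{i<j}Z_{ij}(a_ib_j+a_jb_i)$ has independent centred terms bounded by $2$. Its variance is at most $2v(p)t^2$. By Bernstein's inequality and a union bound, with probability at least $1-e^{-y}$,
$$M_t\le C\left(t\sqrt{v(p)(n+y)}+n+y\right)\qquad\text{for all }t\in[n].$$

Grothendieck's inequality states that $|\sum H_{ij}\langle e_i,e_j\rangle|\le2\max_{a,b\in\{\pm1\}^n}a^\top Hb$ for every real matrix $H$ and all unit vectors $e_i$. Write $X_{ij}=\sqrt{x_ix_j}\langle e_i,e_j\rangle$ with unit vectors $e_i$, and take $H_{ij}=\sqrt{x_ix_j}Z_{ij}$. This gives $|\langle Z,X\rangle|\le2M_t$ for $t=\max\{1,\lceil\operatorname{tr}X\rceil\}$, which proves the tail bound. Integrating it gives the bound on the expectation. ∎

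The next lemma shows that the value detects a change in $p$, even one that adds much less than one edge per vertex. Subtracting an independent random graph removes all bias.

**Lemma 6.** There is an absolute constant $C_1\ge8$ with the following property. Let $A^\circ\sim G(n,p)$ and $B\sim G(n,q)$ be independent. If $|p-q|\le s(p)/n$ and $\lambda\ge C_1s(p)$, then
$$\tfrac14n^2|p-q|\le\operatorname{sgn}(p-q)\,\mathbb EF_\lambda(A^\circ-B)\le n^2|p-q|.$$
If $p=q$, the expectation is zero. Moreover, for all $p,q,\lambda$ and $y>0$, with probability at least $1-2e^{-y}$,
$$|F_\lambda(A^\circ-B)-\mathbb EF_\lambda(A^\circ-B)|\le C\left(n\sqrt{(v(p)+v(q))y}+y\right).\tag{3}$$

*Proof.* Expose the edges of both graphs one at a time. By Lemma 4(ii), each edge changes the value by at most $2$. So the Doob martingale has increments bounded by $2$ and total conditional variance at most $2n^2(v(p)+v(q))$. The martingale Bernstein inequality [8] gives (3).

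If $p=q$, then $A^\circ-B$ has the same law as its negative, so the expectation is zero by Lemma 4(i).

Now let $s=s(p)$ and $\delta=|p-q|>0$. By (1), both $s(p)$ and $s(q)$ are at most $2s$. From here on we use only this fact, $n\delta\le s$ and $\lambda\ge C_1s$. By Lemma 4(i), we may therefore assume $p>q$. We may also assume $q\le1/2$: otherwise write $A^\circ-B=(J_0-B)-(J_0-A^\circ)$, which replaces $(p,q)$ by $(1-q,1-p)$.

Draw $A'\sim G(n,q)$ independently of $B$. Add each nonedge of $A'$ independently with probability $\delta/(1-q)\le2\delta$, and let $D$ be the graph of added edges. Then we can take $A^\circ=A'+D$, and marginally $D\sim G(n,\delta)$.

Put $W=A'-B$, $r=D\mathbf 1$ and $N=n(n-1)$. We have $\mathbb EF_\lambda(W)=0$ and $\mathbb E\langle\mathbf 1,r\rangle=N\delta$. Lemma 4(ii) now gives the upper bound.

For the lower bound, take $w$ from Lemma 4(iv). Lemma 5 gives $\mathbb E\|W\|_{\mathcal K}\le Cns$. So, for $C_1$ large,
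$$\mathbb E\|w\|_1\le\sqrt{8n\,\mathbb E\|W\|_{\mathcal K}/\lambda}\le n/16.$$
The vector $w$ is determined by $(A',B)$, and $\mathbb E[r_i\mid A',B]\le2(n-1)\delta$. Hence $2\,\mathbb E\langle w,r\rangle\le N\delta/4$.

Each $r_i$ is binomial, so $\mathbb E\|r\|_2^2\le N\delta(1+n\delta)\le2sN\delta\le\lambda N\delta/4$. Lemma 4(iv) gives $\mathbb EF_\lambda(W+D)\ge N\delta/2\ge n^2\delta/4$. ∎

## 4. Proof of Theorem 1

### The estimator

The *candidates* are the numbers $q\in\{0,1/n^2,2/n^2,\dots,1\}$. Let $\lambda(q)$ be the least power of two that is at least $C_0s(q)$, where $C_0$ is a large constant depending on $\gamma$.

1. Draw independent uniform variables $\xi_{ij}\in[0,1)$ for $i<j$. For $q\in[0,1]$, let $B_q$ be the graph with edge set $\{ij:\xi_{ij}<q\}$.
2. For each candidate $q$, deterministically compute a number $f_q$ with $0\le f_q-F_{\lambda(q)}(A-B_q)\le1$. Put $\Psi(q)=f_q/\lambda(q)$.
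3. If $\varepsilon=\infty$, output $q^*=\max\{q:\Psi(q)\ge0\}$. Otherwise, output the candidate $q$ with probability proportional to $\exp(-\varepsilon S(q)/6)$, where
$$S(q)=\max\Big\{0,\ \max_{q'>q}\Psi(q'),\ -\max_{q'\ge q}\Psi(q')\Big\}.$$

The inner maxima range over candidates, and an empty maximum is $-\infty$. Since $B_0=0$, Lemma 4(i) and (ii) give $\Psi(0)\ge0$. So $q^*$ exists, and $S(q^*)=0$. The running time is polynomial.

**Privacy.** Fix $\xi$. By Lemma 4(iii), rewiring one vertex changes each $\Psi(q)$ by at most $3$, and hence each $S(q)$ by at most $3$. Each output probability then changes by a factor of at most $e^{\varepsilon}$. This is the exponential mechanism [15].

### Accuracy

Write $s=s(p)$, $v=v(p)$ and $G_\lambda(q)=F_\lambda(A^\circ-B_q)$. By Lemma 4, $G_\lambda$ is nonincreasing in $q$ for each fixed $\lambda$, and
$$|f_q-G_{\lambda(q)}(q)|\le2k\lambda(q)+1.\tag{4}$$
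The definition of $S$ gives the following implication for every $x>0$.

$(\ast)$ If $\operatorname{sgn}(p-q)\Psi(q)\ge a$ for all candidates with $|q-p|\ge x$, then $S(q)\ge a$ for all candidates with $|q-p|\ge x+1/n^2$.

Call a candidate *far* if $n|q-p|\ge9\lambda(q)/\gamma$, and *near* otherwise. The constants $C_0,C_2,C_3,K,j_0$ below depend only on $\gamma$ and are chosen in that order.

**Step 1: far candidates.** Apply Lemma 5 to $A^\circ$ and to $B_q$ for every candidate $q$, with $y=z+\log(4(n^2+2))=O(n)$. All these bounds hold with probability at least $1-e^{-z}/4$. Assume they do.

Let $q<p$ be far, and put $\delta=p-q$, $\lambda=\lambda(q)$ and $W=A^\circ-B_q$. For $V\in\mathcal K$ with trace $t$, (1) and (2) give
$$\langle W,V\rangle\ge\delta(t^2-t)-C\big(t\,s(q)+t\sqrt{n\delta}+n\big)\ge\tfrac12\delta t^2-C't\,s(q)-C'n,$$
where $C'\ge1$. Also $\operatorname{pen}(V)\ge(n-t)^2/n\ge n-2t$. If $C_0\ge2C'/\gamma$, then
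$$\Phi_W(J,V)\ge\lambda n+\tfrac12\delta t^2-3\lambda t-C'n\ge\lambda n-\frac{9\lambda^2}{2\delta}-C'n\ge(1-\gamma)\lambda n.$$
So $G_\lambda(q)\ge(1-\gamma)\lambda n$. For far $q>p$, the same argument applies to $-W$. Using (4) and $2k\le(1-2\gamma)n$, we obtain
$$\operatorname{sgn}(p-q)\Psi(q)\ge\gamma n/2\qquad\text{for all far }q.\tag{5}$$

**Step 2: near candidates use boundedly many values of $\lambda$.** Let $q$ be near and $\lambda=\lambda(q)$. By (1), $|s-s(q)|\le3\sqrt{\lambda/\gamma}$. For $C_0$ large, this gives
$$s\le\lambda\left(\frac1{C_0}+\frac3{\sqrt{\gamma C_0}}\right)\le\frac\lambda{C_1}.$$
It also gives $\lambda\le2C_0(s+3\sqrt{\lambda/\gamma})$, so $\lambda\le C_2s$ for some $C_2\ge C_0$. Thus $\lambda(q)$ belongs to the set $\Lambda$ of powers of two in $[C_1s,C_2s]$, whose size is bounded in terms of $\gamma$.

Every candidate with $|q-p|\le s/n$ is near, since (1) then gives $s\le3s(q)$. Every near candidate satisfies $|q-p|<9C_2s/(\gamma n)$.

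Put $C_3=9C_2/\gamma+1$. By (5) and $(\ast)$, $S(q)\ge\gamma n/2$ whenever $|q-p|\ge C_3s/n$. Since $S(q^*)=0$, we have
$$|\hat p-p|<C_3s/n\tag{6}$$
except with probability at most $(n^2+1)e^{-\varepsilon\gamma n/12}\le e^{-z}/4$.

**Step 3: the fine scale.** For a large constant $K$, define
$$M=K\big(n\sqrt{vz}+z+s(k+z/\varepsilon)\big),\qquad \Delta=M/n^2,\qquad\tau=\frac{M}{8C_2s}.$$
We must show $|\hat p-p|=O_\gamma(\Delta)$. If $\Delta>s/(2n)$, this follows from (6). So assume $\Delta\le s/(2n)\le1/2$, and put $j^*=\lfloor s/(n\Delta)\rfloor$.

For $1\le j\le j^*$, let $q_j^\pm$ be $p\pm j\Delta$, truncated to $[0,1]$. Then $v(q_j^\pm)\le v+j\Delta$. Apply (3) with $y$ a large constant multiple of $jz$, and take a union bound over $j$, both signs and all $\lambda\in\Lambda$. With probability at least $1-e^{-z}/4$, all of them satisfy
$$|G_\lambda(q_j^\pm)-\mathbb EG_\lambda(q_j^\pm)|\le O_\gamma\Big(n\sqrt{(v+j\Delta)jz}+jz\Big)\le O_\gamma\big(jM/\sqrt K\big)\le jM/16.\tag{7}$$
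The implied constants do not depend on $K$, so the last inequality holds for $K$ large. For $K$ large, the right side of (4) is also at most $M/16$ for every near candidate.

Let $q$ be a near candidate with $|q-p|\ge j\Delta$, where $1\le j\le j^*$. Monotonicity of $G_{\lambda(q)}$, Lemma 6, (4) and (7) give
$$\operatorname{sgn}(p-q)f_q\ge jM/4-jM/16-M/16\ge jM/8.$$
Hence $\operatorname{sgn}(p-q)\Psi(q)\ge j\tau$. By (5), this also holds for far candidates, since $j\tau\le n/(8C_2)\le\gamma n/2$. As $\Delta\ge1/n^2$, the implication $(\ast)$ gives
$$S(q)\ge j\tau\qquad\text{whenever }|q-p|\ge(j+1)\Delta\text{ and }1\le j\le j^*.\tag{8}$$
In particular $|q^*-p|<2\Delta$. This proves the theorem for $\varepsilon=\infty$.

**Step 4: finite $\varepsilon$.** Consider a candidate $q\ge p-\Delta$. If it is near, then $f_q\le G_{\lambda(q)}(q_1^-)+M/16\le2M$, by Lemma 6 and (7). If it is far, then $q>p$ and $\Psi(q)<0$. In both cases $\Psi(q)\le2M/s$. Symmetrically, $\Psi(q)\ge-2M/s$ for every candidate $q\le p+\Delta$.

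It follows that every candidate within $\Delta$ of $p$ has $S(q)\le2M/s=16C_2\tau$. There are at least $M/2$ such candidates.

For $j\ge1$, the shell $(j+1)\Delta\le|q-p|<(j+2)\Delta$ contains at most $4M$ candidates. If the shell meets the region in (6), then $j\le2C_3j^*$, so (8) gives $S\ge j\tau/(2C_3)$ on it. The probability of outputting a point of that shell is therefore at most
$$8\exp\left(-\frac{\varepsilon\tau}{6}\Big(\frac j{2C_3}-16C_2\Big)\right).$$
For $K\ge48C_2$ we have $\varepsilon\tau\ge6z$. So, for a large constant $j_0$, these probabilities sum over $j\ge j_0$ to at most $e^{-z}/4$. Adding the four failure probabilities, we get $|\hat p-p|\le(j_0+1)\Delta$ with probability at least $1-e^{-z}$. ∎

## 5. Upper bounds near the breakdown point

We prove Theorem 2(a) and (b). If $k\le n/4$ and $z\le n$, both follow from Theorem 1, because then $m\asymp n$ and $h_{\rm stat}\asymp h_{\rm comp}\asymp1/n$. If $m=1$, both are trivial.

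In the remaining cases, $m\ge2$ and either $\eta>1/4$ or $z>n$. Both choices of $h$ satisfy $m^2h\le n$. It is therefore enough to achieve error
$$O\left(\frac{\sqrt{v(p)H}}{m}+\frac{H}{m^2}\right),\qquad\text{where }H=z+m^2h.\tag{9}$$

We use the deletion game with a budget in place of the penalty. For (a), let $\mathcal U=\{P_T:|T|\ge n-k\}$. For (b), let $\mathcal U=\{U\in\mathcal K:\operatorname{tr}U\ge n-k\}$. In either case, $\operatorname{tr}(U\odot V)\ge m$ for all $U,V\in\mathcal U$. Define
$$\rho_A(X)=\frac{\langle A,X\rangle}{\langle J_0,X\rangle},\qquad \hat p=\max_{U\in\mathcal U}\min_{V\in\mathcal U}\rho_A(U\odot V).$$
Either player can play $P_T$, where $T$ is the set of uncorrupted vertices. Hence
$$|\hat p-p|\le\max_{U\in\mathcal U}|\rho_{A^\circ}(U\odot P_T)-p|.\tag{10}$$

For (a), each ratio in (10) is the edge density of $A^\circ$ on a set of at least $m$ vertices. This is an average of the densities on its $m$-subsets. Bernstein's inequality and a union bound over at most $(en/m)^m$ sets give (9) with $H=z+m\log(en/m)$.

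For (b), a matrix $X\in\mathcal K$ with trace $t\ge m\ge2$ satisfies $\langle J_0,X\rangle\ge t^2/2$ by (2). Lemma 5 then gives (9) with $H=z+n$.

To compute $\hat p$ in case (b), note that it is the unique zero of
$$q\mapsto\max_{U\in\mathcal U}\min_{V\in\mathcal U}\langle A-qJ_0,U\odot V\rangle.$$
This function decreases at rate at least $2$. It can be evaluated as in Section 2, and trivially when $k=0$. Bisection finds $\hat p$ within $1/n^2$, which is absorbed in (9). ∎

## 6. Statistical lower bounds

We prove Theorem 2(c) and (d). By taking complements, assume $p\le1/2$. We will choose $p'=p+\delta$ with $\delta\le1/4$. The relative entropy between the two Bernoulli laws then satisfies
$$\mathrm{kl}(p\|p')\le\frac{\delta^2}{v(p')}\le\frac{4\delta^2}{p+\delta}.$$
In particular,
$$\delta=\delta(x):=\min\{1/4,\sqrt{px}+x\}\quad\Longrightarrow\quad\mathrm{kl}(p\|p')\le16x.\tag{11}$$

Suppose we can couple $G\sim G(n,p)$ and $G'\sim G(n,p')$ so that, with probability at least $\theta$, they have isomorphic induced subgraphs on $m$ vertices. By the relabelling principle, we may assume that on this event they agree on a common $m$-set.

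Split the other $2k$ vertices into sets $T_1,T_2$ of size $k$. Some graph agrees with $G$ outside $T_1$ and with $G'$ outside $T_2$, and it is a $k$-corruption of both. Each adversary samples the rest of the coupling given its own graph, and outputs this common graph when the coupling succeeds. Under one of $p,p'$, any estimator then has error at least $\delta/2$ with probability at least $\theta/2$.

So it suffices to construct couplings with $\theta>2e^{-z}$. We give three, and use the one with the largest $\delta$.

**The confidence term.** Take $\delta=\delta(z/(16m^2))$. By (11), the relative entropy between $G(m,p)$ and $G(m,p')$ is at most $z/2$. The Bretagnolle–Huber inequality, $1-\mathrm{TV}\ge\frac12e^{-\mathrm{KL}}$, gives a coupling on the first $m$ vertices with $\theta\ge\frac12e^{-z/2}>2e^{-z}$. This accounts for both terms of $R(h_{\rm stat})$ that involve $z$.

**The corruption term when $m\asymp n$.** This coupling is a version of the one in [1]. Independently for each vertex, maximally couple its edges to earlier vertices in $G$ and $G'$. By a union bound and Pinsker's inequality, each vertex fails with probability at most
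$$\min\{n\delta,\ \delta\sqrt{2n/p}\}\le3n\delta/s(p).$$
For $0<u\le n$, take $\delta=u\,s(p)/(6n^2)$. By Markov's inequality, with probability at least $1/2$ at most $u$ vertices fail. The two graphs agree on the remaining vertices.

For $k\ge1$, taking $u=2k$ gives $\theta\ge1/2$ and $\delta\asymp\eta(\sqrt{v(p)/n}+1/n)$. This accounts for the other two terms of $R(h_{\rm stat})$ whenever $L:=\lfloor n/(2m)\rfloor<e^{16}$.

**The corruption term when $L\ge e^{16}$.** Take $\delta=\delta(\log L/(512m))$. This has the required order, since $\log L/m\asymp h_{\rm stat}$. Choose $2m$ disjoint groups of $L$ vertices in $G'$. In round $i\le2m$, we try to match vertex $i$ of $G$ to a vertex in group $i$, extending the isomorphism built so far.

Suppose $j<2m$ pairs have been matched. The edges from $i$ to the matched vertices of $G$ have law $P=\mathrm{Ber}(p)^{\otimes j}$. The corresponding edge vectors of the $L$ vertices in group $i$ are independent with law $Q=\mathrm{Ber}(p')^{\otimes j}$. None of these edges has been exposed before.

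By (11), $\mathrm{KL}(P\|Q)\le(\log L)/16$. Let $\mathcal E=\{y:P(y)\le\sqrt L\,Q(y)\}$. We have
$$\mathbb E_P(\log(P/Q))_+\le\mathrm{KL}(P\|Q)+\mathbb E_P[Q/P]\le\mathrm{KL}(P\|Q)+1,$$
so Markov's inequality gives $P(\mathcal E)\ge3/4$.

Accept each of the $L$ vectors $y$ independently with probability $\mathbf 1_{\mathcal E}(y)P(y)/(\sqrt L\,Q(y))$. Some vector is accepted with probability at least $1-e^{-3\sqrt L/4}\ge3/4$. Given this, the first accepted vector has law $P(\cdot\mid\mathcal E)$. We also have $P\ge\frac34P(\cdot\mid\mathcal E)$ pointwise. So we can couple the edges of $i$ to equal the first accepted vector with probability at least $3/4$, and in that case we match the two vertices.

After all rounds, sample the unexposed edges independently. Both graphs have the correct laws. The expected number of failed rounds is at most $m/2$, so at least $m$ rounds succeed with probability at least $1/2$. This proves (c).

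**Privacy.** Use the second coupling with $u=\min\{z/(2\varepsilon),n\}$ and no corruptions. Suppose a private estimator satisfies $|\hat p(G)-p|<\delta/2$ with probability at least $1-e^{-z}$. When the coupling succeeds, at most $u$ rewirings turn $G$ into $G'$. Hence $|\hat p(G')-p|<\delta/2$ with probability at least $e^{-z/2}(1/2-e^{-z})>e^{-z}$. On that event the error under $p'$ exceeds $\delta/2$. This proves (d). ∎

## 7. The reduction from planted clique

Given a graph $H$ on $n-k$ vertices and $p'\in[0,1]$, define $\operatorname{pad}_{p'}(H)$ as follows. Add $k$ new vertices, include each pair that contains a new vertex independently with probability $p'$, and relabel all vertices uniformly at random.

**Lemma 7.** If $H\sim G(n-k,1/2)$, then $\operatorname{pad}_{p'}(H)$ is distributed as a $k$-corruption of $G(n,1/2)$. If instead some random list of $m$ vertices of $H$ induces a graph with law $G(m,p')$, then $\operatorname{pad}_{p'}(H)$ is distributed as a $k$-corruption of $G(n,p')$.

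*Proof.* In the first case, the old vertices induce $G(n-k,1/2)$. In the second, the listed and new vertices together induce $G(n-k,p')$, because $m+k=n-k$. In either case, extend this induced subgraph by fresh edges to an Erdős–Rényi graph on $n$ vertices, and apply the relabelling principle. ∎

Theorem 3(a) follows by taking $p'=1$ and testing whether $\hat p(\operatorname{pad}_1(H))>3/4$.

For part (b), we turn a planted clique into a larger planted subgraph of lower density. The three transformations below adapt ideas from Ma and Wu [14] and Brennan, Bresler and Huleihel [3, 4].

Let $N_0=\lfloor n/10\rfloor$ be the size of the input graph. Let $\ell$ be the power of two in $[4m/\kappa,8m/\kappa)$. Put $N=\ell\lfloor(n-k)/\ell\rfloor$ and $\mu=1/(20\sqrt{\log n})$. For large $n$ we have $N\ge4N_0$.

**1. Add a diagonal.** Draw $b\in\{0,1\}^N$ uniformly. If $b$ has at least $N_0$ ones, which happens with probability $1-o(1)$, embed the input graph by a uniformly random injection into the support of $b$. Fill all other off-diagonal pairs with fair bits, and put $b$ on the diagonal.

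Under the null hypothesis, the entries on and above the diagonal are independent fair bits. Under the alternative, we claim the law is within $o(1)$ total variation of the following ideal model. A uniform $\kappa$-set $T\subseteq[N]$ is chosen, all entries in $T\times T$ (including the diagonal) are $1$, and the other entries are fair bits.

To see this, condition on any $b$ with at least $N_0$ ones. The two models then coincide, because in both, $T$ is a uniform $\kappa$-subset of the support of $b$. In the ideal model, the density of $b$ with respect to the uniform law has second moment
$$\mathbb E\,2^{|T\cap T'|}\le\sum_j\binom\kappa j\Big(\frac\kappa N\Big)^j\le e^{\kappa^2/N}=1+o(1),$$
where $T'$ is an independent copy of $T$. This proves the claim.

**2. Make the entries Gaussian.** Let $\varphi_a$ be the density of $\mathcal N(a,1)$. For $0<a\le\mu$, let $g_1$ be $\varphi_a$ conditioned on the event $\{\varphi_a\le\frac32\varphi_0\}$. The complement of this event has $\varphi_a$-probability at most $n^{-3}$. So $g_1\le2\varphi_0$, and $g_0=2\varphi_0-g_1$ is a density. Both can be sampled efficiently by rejection.

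Replacing a bit $x$ by a sample from $g_x$ sends a fair bit to $\mathcal N(0,1)$. It sends the bit $1$ to within $n^{-3}$ of $\mathcal N(a,1)$ in total variation. Apply this independently with $a=\mu$ above the diagonal, keeping the matrix symmetric. On the diagonal, apply it with $a=\mu/\sqrt2$ and multiply by $\sqrt2$.

Let $Z$ be a GOE matrix, with off-diagonal variance $1$ and diagonal variance $2$. Under the null, the result has the law of $Z$. Under the alternative, it is within $o(1)$ total variation of $Z+\mu\mathbf 1_T\mathbf 1_T^\top$, with $T$ independent of $Z$.

**3. Spread the signal.** Let $O$ be the block-diagonal orthogonal matrix whose blocks are the $\ell\times\ell$ Sylvester–Hadamard matrix divided by $\sqrt\ell$. Conjugate by $O$. This preserves the law of $Z$ and turns the signal into $\mu uu^\top$, where $u=O\mathbf 1_T$.

Every column of a Sylvester–Hadamard matrix has at least $\ell/2$ positive entries. So each block that contains exactly one element of $T$ supplies at least $\ell/2$ coordinates with $u_i=1/\sqrt\ell$.

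A given element of $T$ shares its block with another element with probability at most $\kappa\ell/N\le8m/N=o(1)$. By Markov's inequality, with probability $1-o(1)$ at least $\kappa/2$ elements are alone in their blocks. In that case at least $\kappa\ell/4\ge m$ coordinates of $u$ equal $1/\sqrt\ell$.

**Conclusion.** Form the graph whose edges are the positive off-diagonal entries. Extend it by fair edges to a graph $H$ on $n-k$ vertices. Under the null, $H\sim G(n-k,1/2)$. Under the alternative, up to $o(1)$ total variation, a list of $m$ vertices determined by $T$ induces $G(m,p')$, where
$$p'=\Pr[\mathcal N(0,1)\le\mu/\ell]\ge\frac12+\frac\mu{3\ell}\ge\frac12+\frac{\kappa}{480\,m\sqrt{\log n}}>\frac12+2\alpha.$$
Run the estimator on $\operatorname{pad}_{p'}(H)$ and report which of $1/2$ and $p'$ is closer to its output. By Lemma 7, both error probabilities are at most $0.1+o(1)$. This proves Theorem 3. ∎

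## 8. What remains open

The statistical rate is now determined up to constants for all parameters. So is the polynomial-time rate when $\eta$ is bounded away from $1/2$. Near $\eta=1/2$, our hardness result uses dense graphs and loses a factor $\sqrt{\log n}$. We do not know whether that factor can be removed, or whether planted clique implies that $R(h_{\rm comp})$ is also optimal for sparse graphs.
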